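\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathsf{GL}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{Pascal's theorem suffices for the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skala (1992) axiomatised the hyperbolic plane in terms of incidence, using the theorems of Pascal, Pappus and Desargues. Bamberg and Penttila (2023) traded the last two for axioms on midpoints and perpendiculars, and asked whether the second of these is needed. We prove that neither is needed. Pascal's theorem on rimpoints suffices, even when it is assumed only for hexagons with one prescribed vertex. We also show that it cannot be weakened to the statement that half-turns are automorphisms, and that the axiom on common parallels cannot be dropped.
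\end{abstract}

\maketitle

\section{Introduction}

Hilbert's calculus of ends \cite{Hilbert} recovers a field from a hyperbolic plane by means of incidence, order and congruence. In 1938, Menger \cite{Menger} found that incidence already determines the other two notions. Together with Jenks \cite{Jenks}, Abbott \cite{Abbott} and DeBaggis \cite{DeBaggis}, he set out to base the whole subject on a few natural statements about joining and intersecting. A first-order system of this kind was reached by Skala \cite{Skala} in 1992. It contains three configuration theorems, those of Pascal, Pappus and Desargues.

In a projective plane, Pascal's theorem for a single oval implies the other two, by the work of Buekenhout \cite{Buekenhout} and Hessenberg. This led Bamberg and Penttila \cite{BP} to suggest that Pascal's theorem should also be enough in the hyperbolic plane. They proved this in the presence of two new axioms. Our purpose is to prove it with no additional axiom.

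We first recall the terminology. Given distinct collinear points $P,Q,R$, we say that $Q$ is \textbf{between} $P$ and $R$ if, whenever a line through $P$ meets a line through $R$, every line through $Q$ meets one of these two lines. This gives us segments and rays, which we take to contain their endpoints. Two non-collinear rays are \textbf{parallel} if a line that meets one of them must meet the other, or else meet the segment joining their endpoints. Two collinear rays count as parallel if one contains the other. A line is parallel to a ray if it contains a parallel ray, and likewise for two lines. A \textbf{rimpoint} is a class of mutually parallel rays, and it lies on the lines containing those rays. The axioms are as follows.

\begin{enumerate}[label={\rm(A\arabic*)}]
\item Two distinct points lie on exactly one line.
\item Every line has a point.
\item Some three points are collinear, and some three are not.
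\item Among any three collinear points, one is between the other two.
\item Through a point not on a line $\ell$ there pass two distinct lines which miss $\ell$, such that every line other than $\ell$ that meets $\ell$ meets one of them.
\item For any two non-collinear rays, there is a line parallel to both.
\item (Pascal) If $A,B,C,D,E,F$ are distinct rimpoints and the points $AB\cap DE$, $BC\cap EF$ and $CD\cap FA$ all exist, then these three points are collinear.
\end{enumerate}

In these axioms, and in the word `meet', the points are those of the incidence structure itself. From now on we call them \textbf{finite points}. For a rimpoint $X$ and a finite point $P$, let $X^P$ be the second rimpoint of the line $XP$. The map $X\mapsto X^P$ is the \textbf{half-turn} about $P$. In the numbering of \cite{BP}, (A8) and (A9) are the theorems of Pappus and Desargues, and the two new axioms are these.

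\begin{enumerate}
\item[(A10)] Any two distinct finite points $P$ and $Q$ lie on lines $\ell$ and $m$, respectively, which have two common parallels meeting on $PQ$.
\item[(A11)] For each line $\ell$ and rimpoint $X$ not on $\ell$, exactly one finite point $R$ of $\ell$ has the following property: for all finite points $S\ne R$ of $\ell$, the lines $\ell$ and $X^{SR}X^{RS}$ have two common parallels meeting on $XR$.
\end{enumerate}

An ordered field is \textbf{Euclidean} if its positive elements are squares. The \textbf{Cayley--Klein hyperbolic plane} over such a field consists of the interior points and the secant lines of a nonempty nondegenerate conic.

\begin{theorem}[Skala \cite{Skala}; Bamberg and Penttila {\cite[Theorem 1.2]{BP}}]\label{known}
A model of {\rm(A1)--(A7)} which also satisfies {\rm(A8)} and {\rm(A9)}, or also satisfies {\rm(A10)} and {\rm(A11)}, is a Cayley--Klein hyperbolic plane over a Euclidean field. Conversely, these planes satisfy all of the axioms.
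\end{theorem}

The last section of \cite{BP} asks whether (A11) follows from (A1)--(A7) and (A10). We remove both (A10) and (A11), and we weaken (A7) to the following.

\begin{enumerate}
\item[(A7$'$)] \textit{There is a rimpoint $\omega$ such that {\rm(A7)} holds whenever $A=\omega$.}
\end{enumerate}

\begin{theorem}\label{main}
The models of {\rm(A1)--(A6)} and {\rm(A7$'$)} are precisely the Cayley--Klein hyperbolic planes over Euclidean fields. In particular, {\rm(A1)--(A7)} characterise these planes, and imply each of {\rm(A8)--(A11)}.
\end{theorem}

Axioms (A1)--(A5) provide the notions of order and parallelism in which the last two axioms are phrased. Neither of those two can be spared.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item There is a model of {\rm(A1)--(A6)}, {\rm(A10)} and {\rm(A11)} in which every half-turn is an automorphism, but {\rm(A7)} fails.
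\item There is a model of {\rm(A1)--(A5)} and {\rm(A7)} in which {\rm(A6)} fails.
\end{enumerate}
\end{theorem}

In \cite{BP}, (A10) and (A11) serve to construct reflections in lines, so that Bachmann's theory \cite{Bachmann} can be applied. We use half-turns only. Section~\ref{sec:order} collects the facts on order that we need. Section~\ref{sec:halfturns} derives from (A7$'$) the theorem on three collinear half-turns, which was obtained from (A7) in \cite{BP}. The main new step is Lemma~\ref{key}, which relates the translations along three lines with a common rimpoint. It leads to a field in Section~\ref{sec:field}, and to Theorem~\ref{main} in Section~\ref{sec:proof}. The models for Theorem~\ref{sharp} are built in Section~\ref{sec:models}.

\subsection*{Some notation and definitions}

Permutations act on the right. A finite point and its half-turn have the same name, so $PQ$ may be a line or a product; the context will say which. The rimpoints of a line are its \textbf{ends}. Two distinct lines \textbf{cross} if they have a finite point in common. A group acts \textbf{regularly} if it is transitive and its point stabilisers are trivial. Numbered references to \cite{BP} follow the arXiv version.

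\section{Cyclic order and sides}\label{sec:order}

Let $\cI$ satisfy (A1)--(A6), and let $\cO$ be its set of rimpoints. We quote four standard properties of $\cI$.

\begin{enumerate}
\item[(R1)] Every line has exactly two ends, and is determined by them. Two distinct finite points lie on a unique line, and so do a finite point and a rimpoint.
\item[(R2)] There is a cyclic order on $\cO$ such that two lines cross if and only if the ends of one separate the ends of the other.
\end{enumerate}

Thus a half-turn is a fixed-point-free involution of $\cO$, and $P$ lies on the line $XY$ if and only if $X^P=Y$. The rimpoints not on a line $\ell$ with ends $A,B$ form two open arcs, the \textbf{arcs of $\ell$}. If $P$ is a finite point not on $\ell$, then $AA^P$ crosses $BB^P$, so $A^P$ and $B^P$ lie in the same arc. We say that $P$ lies on the same \textbf{side} of $\ell$ as this arc.

\begin{enumerate}
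\item[(R3)] The finite points of a line with ends $A,B$ can be linearly ordered (`from $A$ to $B$') so that, whenever a line $m$ crosses it at $P$, the points before $P$ are on the same side of $m$ as $A$, and the points after $P$ are on the same side of $m$ as $B$.
\item[(R4)] Any two distinct rimpoints lie on a line.
\end{enumerate}

For (R1), see \cite[Corollary 2.4]{DeBaggis} and \cite[Theorem 1.7]{Abbott}. Property (R4) restates (A6). Property (R3) comes from the plane separation and Pasch theorems for finite points and rimpoints \cite[Theorems 1.1, 1.2 and 1.11]{Abbott}, the order being that of betweenness. These results are recalled in \cite[\S\S1--2]{BP}, and (R2) is deduced from them in \cite[Theorem 3.5]{BP}. None of these arguments involves Pascal's theorem.

\begin{lemma}\label{sides}
Assume {\rm(R1)--(R3)}. Let $\ell$ be a line with ends $A,B$ and arcs $U,V$.
\begin{enumerate}[label={\rm(\alph*)}]
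\item A half-turn about a point of $\ell$ interchanges $U$ and $V$, and preserves the cyclic order.
\item A finite point on the side of $U$ maps $\cO\setminus U$ into $U$. The line joining two finite points on opposite sides of $\ell$ crosses $\ell$.
\item If $P$ precedes $Q$ on $\ell$, in the order from $A$ to $B$, then for every rimpoint $X$ not on $\ell$, the rimpoint $X^Q$ lies between $X^P$ and $B$ in the arc opposite to $X$.
\item If {\rm(R4)} holds and $X\in U$, then $P\mapsto X^P$ is a bijection from the finite points of $\ell$ onto $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P$ lie on $\ell$. Every other line through $P$ crosses $\ell$, so $P$ interchanges $U$ and $V$. Give both arcs the direction of the cyclic order. If $X$ precedes $Y$ in one arc, then $X^P$ precedes $Y^P$ in the other, because $XX^P$ crosses $YY^P$. As $P$ also interchanges $A$ and $B$, it preserves the cyclic order.

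(b) Let $P$ be on the side of $U$. Then $A^P,B^P\in U$. One arc of the line $AA^P$ contains $V$ and the other is contained in $U$, so $V^P\subseteq U$ by (a). Now let $Q$ be on the side of $V$, and let $X,Y$ be the ends of the line $PQ$. Since $X^P=Y$, one of $X,Y$ is in $U$. Since $X^Q=Y$, one of them is in $V$.

(c) By (R3), $Q$ is on the same side of $XX^P$ as $B$. So $X^Q$ lies in the arc of $XX^P$ containing $B$. By (a), it also lies in the arc of $\ell$ opposite to $X$.

(d) For each $Y\in V$, the line $XY$ crosses $\ell$ in exactly one point.
\end{proof}

\section{Half-turns and translations}\label{sec:halfturns}

From here to the end of Section~\ref{sec:proof}, $\cI$ satisfies (A1)--(A6) and (A7$'$). A permutation of $\cO$ which normalises the set of half-turns is an automorphism of $\cI$: it acts on lines through their ends, and on finite points by conjugation.

Under (A7), Theorem~\ref{three} below is due to Bamberg and Penttila \cite[Theorems 3.7 and 3.8]{BP}, who modelled it on a result of Buekenhout \cite{Buekenhout}. To obtain it from (A7$'$), we use the classical argument by which Thomsen's closure condition on a web yields an abelian group.

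\begin{lemma}\label{awayfromomega}
Let $\ell$ be a line not on $\omega$. If $P,Q,R$ are finite points of $\ell$, then $PQR$ is the half-turn about a point of $\ell$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the arcs of $\ell$, with $\omega\in U$. We first show that
\begin{equation}\label{symmetry}
\omega^{PQR}=\omega^{RQP}\qquad\text{for all finite points $P,Q,R$ of $\ell$.}
\end{equation}
This is trivial unless $P,Q,R$ are distinct. In that case put $Y:=\omega^{PQR}\in V$. By Lemma~\ref{sides}(d), $Y$ differs from $\omega^P$. It also differs from $\omega^R$, since otherwise $\omega^P=\omega^Q$. So the hexagon
\[
\omega,\quad \omega^P,\quad Y^R,\quad Y,\quad Y^P,\quad \omega^R
\]
has distinct vertices. Two of its pairs of opposite sides meet in $P$ and in $R$. Name the ends $A,B$ of $\ell$ so that $P$ precedes $R$. By Lemma~\ref{sides}(c), the rimpoints $A,Y^P,Y^R,B,\omega^R,\omega^P$ occur in this order around $\cO$. Hence the remaining sides $\omega^PY^R$ and $Y^P\omega^R$ cross, and by (A7$'$) they do so on $\ell$. The first of them meets $\ell$ in $Q$, because $\omega^{PQ}=Y^R$. Therefore $\omega^{RQ}=Y^P$, which proves \eqref{symmetry}.

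Let $[P,Q,R]$ be the finite point of $\ell$ which maps $\omega$ to $\omega^{PQR}$. Fix a finite point $O$ of $\ell$, and define
\[
P+Q:=[P,O,Q],\qquad P-Q:=[P,Q,O].
\]
Then $O$ is a zero, the maps $P\mapsto P+Q$ and $P\mapsto P-Q$ are mutually inverse, and $[P,Q,R]=(P-Q)+R$. By \eqref{symmetry}, addition is commutative and $(P-Q)+R=(R-Q)+P$. Substituting $P=P'+Q$ and $R=R'+Q$ gives $P'+(Q+R')=(P'+Q)+R'$. So the finite points of $\ell$ form an abelian group, in which $[P,Q,R]=P-Q+R$.

Now put $M:=P-Q+R$. For every finite point $N$ of $\ell$ we have $[N,Q,R]=[N,P,M]$. The rimpoints $\omega^N$ exhaust $V$, so the permutations $QR$ and $PM$ agree on $V$. Hence $PQR$ and $M$ agree on $U$. In the same way $RQP$ and $M$ agree on $U$, and on taking inverses we see that $PQR$ and $M$ agree on $V$. Both interchange the ends of $\ell$, so $PQR=M$.
\end{proof}

\begin{theorem}\label{three}
Every half-turn is an automorphism of $\cI$. The product of the half-turns about three points of any line $\ell$ is the half-turn about a point of $\ell$.
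\end{theorem}

\begin{proof}
Let $P\ne Q$ be finite points, and let $k$ be the line joining them. We must show that $PQP$ is a half-turn. By Lemma~\ref{awayfromomega}, we may suppose that $\omega$ is on $k$.

The half-turn $P$ permutes the lines, fixes $k$, and preserves crossing by Lemma~\ref{sides}(a). Let $m,n\ne k$ be distinct lines through $Q$, and put $N:=m^P\cap n^P$. Suppose that $N$ is not on $k$. Then the line $PN$ is not on $\omega$, so $PNP$ is a half-turn. It interchanges the ends of $m$ and those of $n$, so it equals $Q$. But then $N=PQP$ interchanges the ends of $k$, a contradiction. Hence the images under $P$ of all the lines through $Q$ pass through one point $N$ of $k$. This says that $PQP=N$.

For the second assertion we need only consider a line $\ell$ on $\omega$. Take a finite point $S$ not on $\ell$. Then $\omega^S$ is not on $\ell$, so $\omega$ is not on $\ell^S$. Apply Lemma~\ref{awayfromomega} to $\ell^S$, and conjugate by $S$.
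\end{proof}

A \textbf{translation} along $\ell$ is a product $PQ$, where $P$ and $Q$ are finite points of $\ell$. Let $T_\ell$ be the set of these. Its nontrivial elements are the order-preserving axial maps of \cite[\S3]{BP}, a notion that goes back to Rigby \cite{Rigby}.

\begin{lemma}\label{translations}
Let $P$ be a finite point of a line $\ell$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $T_\ell=\{PQ: Q\text{ on }\ell\}$. This is an abelian group, and $PtP=t^{-1}$ for all $t\in T_\ell$.
\item $T_\ell$ fixes the ends of $\ell$, and acts regularly on each arc of $\ell$.
\item A nontrivial element of $T_\ell$ moves all rimpoints not on $\ell$ towards the same end of $\ell$.
\item If $g$ is a product of half-turns, then $g^{-1}T_\ell\, g=T_{\ell^g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{three}, a product of three points of $\ell$ is a point of $\ell$, and so is unchanged by reversing its factors. Thus (a) follows from the identities
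\[
QR=P(PQR),\qquad (PQ)(RS)=RQPS=(RS)(PQ),\qquad P(PQ)P=QP
\]
for points of $\ell$. Parts (b) and (c) follow by applying Lemma~\ref{sides}(d) and (c), respectively, to $X^P$, for a rimpoint $X$ not on $\ell$. Part (d) holds because $g$ is an automorphism.
\end{proof}

\section{Translations with a common rimpoint}\label{sec:field}

Fix a rimpoint $\infty$, and let $L:=\cO\setminus\{\infty\}$, with the linear order induced by the cyclic order. We use lower case letters for elements of $L$. Both arcs of every line are nonempty, so $L$ is dense and has no extreme elements. For $a\in L$, let $T_a$ be the group of translations along $a\infty$. It preserves the order of $L$, fixes $a$, and is regular on each of the two \textbf{half-lines} $\{x:x<a\}$ and $\{x:x>a\}$. Let $G$ be the group generated by all the $T_a$.

\subsection{Factorising a translation}

\begin{lemma}\label{key}
If $a<b<c$, then $T_b\subseteq T_aT_c$.
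\end{lemma}

\begin{proof}
Choose $d>c$, and let $\ell$ be the line $bd$. The lines $ad$ and $b\infty$ cross in a finite point $P$, and $\ell^P$ is the line $a\infty$. An arbitrary element of $T_b$ has the form $PQ$, with $Q$ on $b\infty$. Choose a finite point $R$ on $cd$.

Since $b^P=b^Q=\infty$ and $d^R=c$, the points $P$ and $Q$ are on one side of $\ell$, and $R$ is on the other. By Lemma~\ref{sides}(b), the lines $PR$ and $QR$ cross $\ell$, in finite points $X$ and $Y$ respectively. By Theorem~\ref{three},
\[
M:=PXR\qquad\text{and}\qquad N:=RYQ
\]
are half-turns. Both lie on the line $c\infty$, because
\[
\infty^M=b^{XR}=d^R=c,\qquad c^N=d^{YQ}=b^Q=\infty.
\]
So $T_c$ contains $MN=PXYQ=(PXYP)(PQ)$. Finally $XY\in T_\ell$, and hence $PXYP\in T_{\ell^P}=T_a$. Therefore $PQ\in T_aT_c$.
\end{proof}

We will apply the next lemma twice, so we state it abstractly.

\begin{lemma}\label{stabiliser}
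Let $H$ be a group acting on $L$ by order-preserving maps, not necessarily faithfully. Suppose that $H$ is generated by subgroups $S_a$, for $a\in L$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $S_a$ fixes $a$, and acts regularly on each half-line at $a$;
\item $h^{-1}S_ah=S_{a^h}$ for all $h\in H$;
\item $S_b\subseteq S_aS_c$ whenever $a<b<c$.
\end{enumerate}
Then $S_a$ is the full stabiliser of $a$ in $H$, and $H$ is transitive on the pairs $(x,y)$ with $x<y$.
\end{lemma}

\begin{proof}
Fix $a$, and put $W:=\bigcup_{c>a}S_aS_c$. Conjugation by $S_a$ permutes the groups $S_c$ with $c>a$. Hence
\[
W=\bigcup_{c>a}S_cS_a=W^{-1}=S_aWS_a.
\]
If $a<b\le c$, then $S_bS_c\subseteq W$ by (iii), and $S_cS_b\subseteq W$ by taking inverses. So $WW=\bigcup_{b,c>a}S_aS_bS_cS_a\subseteq W$, and $W$ is a subgroup.

Any $x,y\in L$ lie in one orbit of $S_c$ once $c$ exceeds $a$, $x$ and $y$. So $W$ is transitive on $L$. It contains $S_a$, and hence, by (ii), every $S_x$. Thus $W=H$. If $st$ fixes $a$, where $s\in S_a$, $t\in S_c$ and $c>a$, then $t$ fixes $a$, and so $t=1$. This proves the first assertion. The second follows from transitivity and (i).
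\end{proof}

By Lemmas~\ref{translations}, \ref{key} and \ref{stabiliser}, the group $G$ is transitive on increasing pairs, and the stabiliser of $a$ in $G$ is the abelian group $T_a$.

\subsection{Constructing the field}

Permutation groups with these two properties, and their cyclically ordered analogues, were studied by Tararin \cite{Tararin1,Tararin2}. We claim no novelty for the passage from such a group to a field, but we give a direct proof.

Choose an element $0\in L$, and put $\Gamma:=T_0$. For $\gamma\in\Gamma$ and $a\in L$, let $\gamma_a:=g^{-1}\gamma g$, where $g\in G$ maps $0$ to $a$. This does not depend on $g$, because the stabiliser of $0$ is the abelian group $\Gamma$. So $\gamma\mapsto\gamma_a$ is an isomorphism from $\Gamma$ onto $T_a$, and
\[
g^{-1}\gamma_a\,g=\gamma_{a^g}\qquad(g\in G).
\]
For $\gamma\ne1$, the permutation $\gamma_a$ determines its only fixed point $a\in L$, and hence also determines $\gamma$.

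Write $\gamma>1$ if $\gamma$ moves every $x\ne0$ away from $0$; then each $\gamma_a$ moves every $x\neq a$ away from $a$. Write $\gamma<1$ if $\gamma^{-1}>1$. By Lemma~\ref{translations}(c), each $\gamma\ne1$ satisfies one of these conditions.

\begin{lemma}\label{centres}
Let $\gamma>1$ and $x\in L$. The map $a\mapsto x^{\gamma_a}$ is a permutation of $L$ which interchanges the half-lines at $x$.
\end{lemma}

\begin{proof}
The map fixes $x$ and sends each half-line into the other. It commutes with $T_x$, since $x^{\gamma_{a^t}}=x^{t^{-1}\gamma_at}=(x^{\gamma_a})^t$ for $t\in T_x$. As $T_x$ is regular on both half-lines, the map is bijective.
\end{proof}

\begin{lemma}\label{ratios}
If $\alpha,\gamma>1$ and $a\ne c$, then $\alpha_a\gamma_c=(\alpha\gamma)_b$ for some $b\in L$.
\end{lemma}

\begin{proof}
Since $\alpha_a\gamma_c$ is conjugate to $\gamma_c\alpha_a$, it is enough to treat the case $a<c$. Choose $x<y$. By Lemma~\ref{centres}, there are $a'<x$ and $c'>y$ such that $\alpha_{a'}$ maps $x$ to $y$ and $\gamma_{c'}$ maps $y$ to $x$. Then $\alpha_{a'}\gamma_{c'}$ fixes $x$, so it equals $\delta_x$ for some $\delta\in\Gamma$. It moves $a'$ away from $x$, so $\delta>1$. Write $\alpha*\gamma:=\delta$. By transitivity on increasing pairs,
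\begin{equation}\label{star}
\text{whenever $a<c$, we have }\alpha_a\gamma_c=(\alpha*\gamma)_b\text{ for some $b$ with }a<b<c.
\end{equation}
We must show that $*$ is the multiplication of $\Gamma$.

Let $\alpha,\beta,\gamma>1$ and $a<b<c$. Evaluating each of $\alpha_a\beta_a\gamma_c$ and $\alpha_a\beta_b\gamma_c$ in two ways by \eqref{star}, we get
\begin{equation}\label{assoc}
(\alpha\beta)*\gamma=\alpha*(\beta*\gamma)=(\alpha*\beta)*\gamma.
\end{equation}
Next, $\varepsilon*\eta\ne\eta$ for all $\varepsilon,\eta>1$. Otherwise $\varepsilon_a\eta_c=\eta_b$ for some $a<b<c$, and then $a^{\eta_c}=a^{\eta_b}$, contrary to Lemma~\ref{centres}. Any two distinct elements greater than $1$ can be written as $\delta$ and $\varepsilon\delta$ with $\varepsilon>1$, and
\[
(\varepsilon\delta)*\gamma=\varepsilon*(\delta*\gamma)\ne\delta*\gamma.
\]
So we may cancel $\gamma$ in \eqref{assoc}, which leaves $\alpha\beta=\alpha*\beta$.
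\end{proof}

\begin{lemma}\label{hom}
There is a homomorphism $\lambda\colon G\to\Gamma$ with $\lambda(\gamma_a)=\gamma$ for all $\gamma\in\Gamma$ and $a\in L$.
\end{lemma}

\begin{proof}
Let $a<b<c$ and $\beta\ne1$. By Lemma~\ref{key}, $\beta_b=\alpha_a\gamma_c$ for some $\alpha,\gamma\in\Gamma$. We claim that $\beta=\alpha\gamma$. Indeed,
\[
a^{\gamma_c}=a^{\beta_b}\qquad\text{and}\qquad c^{\alpha_a^{-1}}=c^{\beta_b^{-1}}.
\]
If $\beta>1$, these equations show that $\gamma>1$ and $\alpha>1$, and Lemma~\ref{ratios} applies. If $\beta<1$, they show that $\gamma<1$ and $\alpha<1$, and Lemma~\ref{ratios} applies to $\beta_b^{-1}=\gamma_c^{-1}\alpha_a^{-1}$. This proves the claim.

Let $H\le G\times\Gamma$ be generated by the groups $S_a:=\{(\gamma_a,\gamma):\gamma\in\Gamma\}$, and let it act on $L$ through its first coordinate. Conditions (i) and (ii) of Lemma~\ref{stabiliser} are clear, and the claim gives (iii). An element $(1,\delta)$ of $H$ fixes $0$, so it lies in $S_0$, and hence $\delta=1$. Therefore $H$ is the graph of the required homomorphism.
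\end{proof}

\begin{theorem}\label{field}
The ordered set $L$ can be identified with an ordered field $K$ in such a way that $G$ is the group of maps $z\mapsto\gamma z+k$, where $\gamma,k\in K$ and $\gamma>0$, and $T_0$ is the group of maps $z\mapsto\gamma z$ with $\gamma>0$.
\end{theorem}

\begin{proof}
Let $N:=\ker\lambda$. It is a normal complement to the stabiliser $\Gamma$ of $0$. So $n\mapsto 0^n$ is a bijection from $N$ to $L$, under which conjugation by $\Gamma$ corresponds to the action of $\Gamma$ on $L$. Put $N^+:=\{n\in N:0^n>0\}$. This set is closed under multiplication, $\Gamma$ acts regularly on it, and every nontrivial element of $N$ lies in it or has its inverse in it.

Fix $e\in N^+$, and take $\theta\in\Gamma$ with $e^\theta=e^2$. As $\Gamma$ is abelian, $(e^\gamma)^\theta=(e^2)^\gamma=(e^\gamma)^2$ for all $\gamma\in\Gamma$. Hence $n^\theta=n^2$ for all $n\in N$. Squaring is thus an automorphism of $N$, so $N$ is abelian. We now write it additively.

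Let $K$ be the ring of endomorphisms of $N$ that commute with $\Gamma$. Evaluation at $e$ is injective on $K$, because the $\Gamma$-orbit of $e$ generates $N$. It already maps the subset $\Gamma\cup\{0\}\cup(-\Gamma)$ onto $N$. So this subset is all of $K$, and $K$ is a field. It is ordered with positive cone $\Gamma$, since $N^+$ is closed under addition.

Identify $K$ with $N$ by evaluation at $e$, and $N$ with $L$ as above. Then $N$ acts by additions, $\Gamma$ acts by multiplications, and $G=\Gamma N$. The orders of $K$ and $L$ agree, since both are invariant under $N$ and they have the same positive elements.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{sec:proof}

Write $\cO=K\cup\{\infty\}$, as in Theorem~\ref{field}. Let $P$ be a finite point of the line $0\infty$, and put $k:=-(1^P)$. By Lemma~\ref{sides}(d), $k$ is positive, and each positive value occurs for exactly one $P$. Since $P$ inverts $T_0$ by conjugation, $(\gamma z)^P=\gamma^{-1}z^P$ for $\gamma>0$ and $z\ne0$. So $z^P=-k/z$ for $z>0$. As $P$ is an involution, the same formula holds for $z<0$.

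The maps $z\mapsto z+a$ belong to $G$, so they are automorphisms of $\cI$. Every finite point lies on exactly one line $a\infty$. It follows that the half-turns are precisely the maps
\[
P_{a,k}\colon\quad z\mapsto a-\frac{k}{z-a},\qquad a\leftrightarrow\infty\qquad(a,k\in K,\ k>0).
\]
Thus $P_{a,k}$ lies on the line $x\infty$ if and only if $x=a$. It lies on the line with ends $x,y\in K$ if and only if $(x-a)(y-a)=-k$, that is,
\begin{equation}\label{secant}
a^2+k=(x+y)a-xy.
\end{equation}

Consider the conic with affine equation $v=u^2$. Send the rimpoint $x\in K$ to $(x,x^2)$, send $\infty$ to the point at infinity of the conic, and send $P_{a,k}$ to $(a,a^2+k)$. The finite points then correspond bijectively to the points with $v>u^2$, and the lines to the secants. The secant for $x\infty$ is $u=x$, and the secant for $xy$ is $v=(x+y)u-xy$. So by \eqref{secant}, incidence is preserved in both directions.

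It remains to see that $K$ is Euclidean. Given $k>0$, put $a:=\frac12\min(1,k)$, so that $0<a^2<k$. By (A1), the points $(0,k)$ and $(a,k)$ lie on a secant. This secant is $v=k$, so $k$ is a square.

Hence $\cI$ is the Cayley--Klein hyperbolic plane over the Euclidean field $K$. The converse is part of Theorem~\ref{known}. \qed

\section{Two further planes}\label{sec:models}

We will describe each model by its rim, so we begin by reversing the passage from (A1)--(A6) to (R1)--(R4).

\begin{lemma}\label{converse}
Suppose we are given finite points, lines, and an infinite set $\cO$ of ends with a dense cyclic order, satisfying {\rm(R1)--(R3)}. Suppose also that any two disjoint nonempty open arcs of $\cO$ are joined by a line. Then {\rm(A1)--(A5)} hold, and the rimpoints correspond to the elements of $\cO$. Moreover, {\rm(A6)} holds if and only if {\rm(R4)} does.
\end{lemma}

\begin{proof}
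Axiom (A1) is part of (R1). Every line is crossed by three pairwise non-crossing lines, which gives (A2) and (A3).

For the moment, define segments and rays by the orders in (R3). By (R3) and Lemma~\ref{sides}(b), a segment with endpoints off a line $n$ meets $n$ if and only if its endpoints are on opposite sides of $n$. The same is true of a ray, if we regard its end in $\cO$ as its second endpoint.

Let $P,Q,R$ be distinct finite points of a line $\ell$ with ends $A,B$, and let $n\ne\ell$ be a line through $Q$, with ends $X,Y$. Suppose $Q$ lies in the segment $\overline{PR}$. Then a finite point not on $n$ is separated by $n$ from $P$ or from $R$. So $Q$ is between $P$ and $R$ in the sense of the introduction. Suppose instead that $Q$ is outside this segment; we may assume that $P$ and $R$ both precede $Q$. By Lemma~\ref{sides}(c), the ends $X,Y^R,A,X^P,Y$ occur in this order. So the lines $XP$ and $YR$ cross each other, while neither crosses $n$, and $Q$ is not between $P$ and $R$. The two notions of betweenness therefore agree, and (A4) holds.

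Let $P$ be a finite point not on $\ell$. The lines $AA^P$ and $BB^P$ are distinct and miss $\ell$. As they cross, the subarcs from $A$ to $A^P$ and from $B^P$ to $B$ cover one arc of $\ell$. A line crossing $\ell$ has an end in one of these subarcs, and so it crosses $AA^P$ or $BB^P$. This is (A5).

Let $r,s$ be non-collinear rays from $R,S$, with ends $X,X'$. Suppose $X=X'$. A line that meets one ray and misses $\overline{RS}$ separates $X$ from both $R$ and $S$, so it meets the other ray. Thus the rays are parallel. Suppose $X\ne X'$. Half-turns preserve the cyclic order and have no fixed points, so there is an open arc $I$ containing $X$ but not $X'$, and disjoint from $I^R$ and $I^S$. Take a line with both ends in $I$, one on either side of $X$. It separates $X$ from $R$, $S$ and $X'$, so it meets $r$ but neither $s$ nor $\overline{RS}$. Hence two rays are parallel exactly when they have the same end. The remaining assertions follow.
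\end{proof}

\subsection{A plane over a skew field}

We imitate the upper half-plane over a skew field of formal pseudo-differential operators. Such operators go back to Schur \cite{Schur}.

Let $F$ be the real closure of $\mathbb{Q}(x)$, for an order with $x>0$, and let $D$ be the derivation of $F$ extending $d/dx$. Let $K_n$ consist of the formal series $f=\sum_r f_r\xi^r$, where $f_r\in F$ and the exponents $r\in\frac1n\mathbb{Z}$ are bounded above. In this subsection, $K:=\bigcup_{n\ge1}K_n$, with the usual composition of symbols as its product:
\[
fg:=\sum_{j\ge0}\frac{1}{j!}\,(\partial_\xi^{\,j}f)\cdot(D^jg).
\]
Here the dot is the commutative product of series. The new product is associative, because $\partial_\xi$ and $D$ are commuting derivations. Note that $\xi x=x\xi+1$.

The \textbf{degree} of $f\ne0$ is its largest exponent. The leading term of $fg$ is the commutative product of the leading terms of $f$ and $g$. So $K$ is a skew field, with inverses given by geometric series, and it is ordered by the sign of the leading coefficient. We need a form of Hensel's lemma.

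\begin{lemma}\label{hensel}
Let $\alpha,\beta,\gamma,\delta\in K$ have degree at most $\mu\in\mathbb{Q}$, and let $\bar\alpha,\bar\beta,\bar\gamma,\bar\delta$ be their coefficients of $\xi^\mu$. If $\bar\alpha Z^2+(\bar\beta+\bar\gamma)Z+\bar\delta$ has a simple root $z_0\in F$, then
\[
E(z):=z\alpha z+z\beta+\gamma z+\delta
\]
has a zero in $K$.
\end{lemma}

\begin{proof}
Work in a $K_n$ containing $\alpha,\beta,\gamma,\delta$ and $\xi^\mu$. Let $z$ be $z_0$ plus terms of negative degree. If $E(z)\ne0$, then its leading term is $e\xi^{\mu-s}$ for some $e\in F$ and $s>0$. Put
\[
w:=-e\,(2\bar\alpha z_0+\bar\beta+\bar\gamma)^{-1}\xi^{-s}.
\]
Then $E(z+w)-E(z)=w\alpha z+z\alpha w+w\alpha w+w\beta+\gamma w$ has leading term $-e\xi^{\mu-s}$. So replacing $z$ by $z+w$ lowers the degree of $E(z)$ by at least $1/n$. Starting from $z_0$, these corrections converge in $K_n$ to a zero of $E$.
\end{proof}

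\begin{lemma}\label{mean}
For positive $b,c\in K$, there is exactly one positive $q\in K$ with $qb^{-1}q=c$.
\end{lemma}

\begin{proof}
Put $q=z\xi^s$, where $2s=\deg b+\deg c$. The equation becomes $z(\xi^sb^{-1})z-c\xi^{-s}=0$. Lemma~\ref{hensel} applies, because $F$ is real closed, and we change the sign of $q$ if necessary. Uniqueness holds because $q\mapsto qb^{-1}q$ is strictly increasing for $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $\cO:=K\cup\{\infty\}$, with its natural cyclic order. The lines are all $2$-subsets of $\cO$. The finite points are the involutions
\[
h_{p,q}\colon\quad z\mapsto p-q(z-p)^{-1}q,\qquad p\leftrightarrow\infty\qquad(p,q\in K,\ q>0),
\]
and a finite point lies on the pairs that it interchanges.

The group $\GL(2,K)$ induces the maps $z\mapsto(az+b)(cz+d)^{-1}$ of $\cO$. These form a $3$-transitive group. It is generated by maps of the forms $z+b$, $cz$, $zc$ and $z^{-1}$, so it preserves separation.

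We claim that the $h_{p,q}$ are exactly the maps induced by matrices $J$ with $J^2=-1$. Such a matrix has no eigenvector, as $-1$ is not a square in $K$. So after conjugating by some $z\mapsto z+p$, we may assume that it maps $\infty$ to $0$. The solutions of $J^2=-1$ with this property are the matrices $\left(\begin{smallmatrix}0&-q\\ q^{-1}&0\end{smallmatrix}\right)$ with $q\ne0$, which induce the maps $h_{0,|q|}$. This proves the claim. Hence $\GL(2,K)$ acts by automorphisms, and in particular every half-turn is an automorphism.

\smallskip\noindent\textbf{(R2) and (R3) hold.}
By transitivity, it suffices to consider the line $\{0,\infty\}$. Its finite points are the $h_{0,q}$, which we order by $q$. Every other line through one of them has the form $\{-b,c\}$ with $b,c>0$. Conversely, $h_{0,q}$ maps $-b$ to $qb^{-1}q$, so by Lemma~\ref{mean} such a line contains exactly one of these points, say $h_{0,q_0}$. This proves (R2). Also $0<qb^{-1}q<c$ for $q<q_0$, and $qb^{-1}q>c$ for $q>q_0$. This proves (R3).

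\smallskip\noindent\textbf{(R1) holds.}
We have just seen that two distinct lines share at most one finite point. It remains to join two distinct finite points $h_{p_1,q_1}$ and $h_{p_2,q_2}$, where $q_1\le q_2$. Applying $z\mapsto q_1^{-1}(z-p_1)$, we may take them to be $h_{0,1}$ and $h_{p,q}$ with $q\ge1$. If $p=0$, they lie on $\{0,\infty\}$. Otherwise we need $z\ne0,p$ such that $p+z^{-1}=q(z-p)^{-1}q$, that is,
\[
(z-p)q^{-1}(pz+1)-qz=0.
\]
The left side does not vanish at $0$ or at $p$. It is the function $E(z)$ of Lemma~\ref{hensel}, with
\[
\alpha=q^{-1}p,\qquad \beta=q^{-1}-1\le0,\qquad \gamma=1-q-pq^{-1}p<0,\qquad \delta=-pq^{-1}.
\]
Let $\mu$ be the largest of the four degrees. Then $\bar\delta=-\bar\alpha$. If $\bar\alpha\ne0$, the polynomial in Lemma~\ref{hensel} is quadratic with positive discriminant. If $\bar\alpha=0$, then $\bar\beta$ and $\bar\gamma$ are nonpositive and not both zero, so the polynomial is a nonzero multiple of $Z$. In both cases it has a simple root in $F$, and the required $z$ exists.

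Property (R4) holds by definition. So Lemma~\ref{converse} gives (A1)--(A6).

\smallskip\noindent\textbf{(A10) holds.}
We may take $P=h_{0,b}$ and $Q=h_{0,c}$. Let $M:=h_{0,q}$, where $qb^{-1}q=c$. A direct calculation gives $MPM=Q$. Let $\ell\ne\{0,\infty\}$ be a line through $P$, with ends $X,Y$. Then $\ell^M$ passes through $Q$, and the common parallels $XX^M$ and $YY^M$ of $\ell$ and $\ell^M$ meet in $M$.

\smallskip\noindent\textbf{(A11) holds.}
We may take $\ell=\{0,\infty\}$ and $X=1$. For $0<y<1$, the only two common parallels of $\ell$ and $\{y,y^{-1}\}$ which cross are $\{0,y^{-1}\}$ and $\{y,\infty\}$. Let $q$ be the positive square root of $1-y^2$; being unique, it commutes with $y$. Then $h_{y,q}$ maps $0$ to $y^{-1}$ and $-1$ to $1$. So these two common parallels meet on the line $\{1,-1\}$.

For $R=h_{0,r}$ and $S=h_{0,s}$, we have
\[
X^{SR}=rs^{-2}r,\qquad X^{RS}=sr^{-2}s,\qquad XR=\{1,-r^2\}.
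\]
If $r=1$, then $X^{SR}$ and $X^{RS}$ are mutually inverse for every $s$, so $R$ has the property in (A11). Conversely, suppose $R$ has this property, and take $s=2r$. Then $X^{SR}=1/4$ and $X^{RS}=4$, which forces $XR=\{1,-1\}$ and $r=1$.

\smallskip\noindent\textbf{(A7) fails.}
The translation $h_{0,1}h_{0,q}$ is $z\mapsto qzq$. If (A7) held, the translations with $q=x$ and $q=\xi$ would commute, by Lemma~\ref{translations}(a). With $v:=x\xi$, this says that $(v+1)zv=vz(v+1)$ for all $z\in K$, so $v$ is central. However, $\xi v-v\xi=\xi\ne0$.
\end{proof}

\subsection{A plane with no hexagon of rimpoints}

A smooth Riemannian metric on the closed disc $\Delta$ is \textbf{simple} if the boundary is strictly convex and the exponential map at each point is a diffeomorphism from its domain onto $\Delta$. For such a metric, two distinct points of $\Delta$ lie on a unique maximal geodesic. This is an embedded arc which meets $\partial\Delta$ exactly in its two ends. The Euclidean metric is simple, and a sufficiently small smooth perturbation of a simple metric is simple; see \cite{SU}.

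\begin{proof}[Proof of Theorem \ref{sharp}(b)]
A \emph{configuration} consists of finitely many interior points of $\Delta$, called finite points, and finitely many maximal geodesics of some simple metric $g$, called lines. We require the graph whose vertices are the ends and whose edges are the lines to be a forest. Adding a line with at least one new end preserves this requirement. We claim that any configuration can be enlarged by any one of the following.
\begin{enumerate}[label=(\roman*)]
\item A line with an end in each of two given disjoint open arcs of $\partial\Delta$.
\item The common interior point of two given lines, if they have one.
\item A line through a given finite point $P$ and a given finite point or end $Z\ne P$, if they are not yet joined.
\end{enumerate}

Only (iii) needs proof. Let $\sigma$ be the geodesic through $P$ and $Z$, and let $Y$ be its end beyond $P$, as seen from $Z$. If $Y$ is new, add $\sigma$. Otherwise we bend it, as follows. It meets the existing lines in finitely many points. So we can choose a point $W$ of $\sigma$ strictly between $P$ and $Y$, and a small ball $B$ about $W$ which avoids $\partial\Delta$ and all existing lines and finite points.

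Let $Y'\in\partial\Delta$ be close to $Y$ and not an existing end. Using a fixed cut-off inside $B$, splice $\sigma$ to the geodesic through $W$ and $Y'$. This gives a smooth arc $\sigma'$ which passes through $Z$ and $P$ and ends at $Y'$. Its geodesic curvature $\kappa$ is supported in a fixed compact subset of $B$, and tends smoothly to $0$ as $Y'\to Y$.

For the metric $e^{2f}g$, the geodesic curvature of $\sigma'$ is $e^{-f}(\kappa-\partial_\nu f)$, where $\nu$ is the unit normal used to define $\kappa$. Take $f:=\chi\kappa\rho$. Here $\rho$ is the signed distance from $\sigma'$ in the direction $\nu$, the function $\kappa$ is extended to be constant along normals, and $\chi$ is a fixed cut-off, supported in $B$ and equal to $1$ on that compact subset. Then $\sigma'$ is a geodesic of $e^{2f}g$, up to parametrisation. So are the existing lines, as they avoid $B$. For $Y'$ close enough to $Y$ the new metric is simple, and the claim follows.

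Start with the empty configuration. Only countably many tasks arise if we restrict (i) to arcs from a countable base. So we can form an increasing sequence of configurations in which every task is eventually carried out. Take the union, and let $\cO$ be the set of all ends.

Any finitely many lines are geodesics of one simple metric. So two distinct lines have at most one common point in $\Delta$, and they cross transversally there if it is an interior point. Now (R1) follows from (iii), and (R2) from (ii) and the Jordan curve theorem. The sides of a line are given by the two components of its complement in $\Delta$, so (R3) holds. Task (i) supplies the remaining hypotheses of Lemma~\ref{converse}, which yields (A1)--(A5).

The graph of ends and lines is an increasing union of forests, so it has no cycle. As it has no hexagon, (A7) holds vacuously. As it has no triangle, (R4) fails, and so does (A6).
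\end{proof}

\section{Concluding remarks}

\begin{enumerate}[label=\arabic*., leftmargin=*]
\item In \cite{BP}, the midpoint axiom (A10) provides square roots of translations. In our proof, square roots appear only at the last step, from the fact that the line joining two finite points has rimpoints.

\item The skew field used for Theorem~\ref{sharp}(a) is not Archimedean. We have not decided whether, in the presence of an Archimedean axiom, (A7) may be replaced by the statement that half-turns are automorphisms.

\item Theorem~\ref{main} allows one vertex of the hexagons to be prescribed. We do not know whether it is enough to assume Pascal's theorem for the hexagons that have two prescribed rimpoints among their vertices.
\end{enumerate}

\end{document}
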